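\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\bE}{\mathbf E}
\newcommand{\bF}{\mathbf F}
\newcommand{\bK}{\mathbf K}
\newcommand{\cN}{\mathcal N}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sk}{\operatorname{Sk}}

\title{The Complete Hidden Symmetry of the Racah Problem\\
for Quantum Algebras of Arbitrary Rank and Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The full commutant of the addition rule is found for any number of quantum algebras $U_q(\g)$ of different types, including the degenerate ($q$-oscillator and Euclidean) ones. It has an explicit basis, acquires no new elements under degeneration, and is unchanged by cyclic permutation of the types. For $sl_q(2)$ it is generated by the intermediate Casimir operators. In particular, $AW(3)$ with a fixed Casimir value is shown to be the entire symmetry algebra of the Racah and generalized Clebsch-Gordan problems for all types.
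\end{abstract}

\section{Introduction}

The recoupling coefficients of $sl_q(2)$ are Askey-Wilson polynomials, and this has an algebraic explanation. Granovskii and Zhedanov \cite{GZ} showed that the intermediate Casimir operators of a sum of three algebras close into the algebra $AW(3)$ of Ref.~\cite{Zh}. Their summands could be of different types, $q$-oscillators included. By a contraction they found the same algebra in a generalized Clebsch-Gordan problem. Is this the whole symmetry? And what takes its place for more summands, or for a Lie algebra $\g$ of higher rank?

For summands of the standard type the answer is known. The Askey-Wilson realization is faithful once the Casimir relation is imposed \cite{Hu,av}. For $n$ summands the intermediate Casimir operators generate the skein algebra of a sphere with $n+1$ holes \cite{CL}. For arbitrary $\g$ and generic $q$ the commutant is the quantum moduli algebra \cite{AS,BR}, which has a spin network basis and is again a skein algebra \cite{BFR}.

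Rescaling extends these results to the nondegenerate types. It does not reach the degenerate ones, where the adjoint action need not be semisimple on finite-dimensional subspaces. Nor is it enough to take a limit, because a commutant can grow in the limit; in the classical case it does (see Sec.~2). For degenerate types the only description of a full commutant known to us is that of De Commer \cite{DC}, who found the centre of a single algebra when one of its two type parameters is standard.

Our aim is to solve the problem for all types. Let $q$ not be a root of unity, let the summands have types $(x_0,x_1),\dots,(x_{n-1},x_n)$, and let $Z(x)$ be the commutant of their sum. We prove the following.

\medskip
(A) {\it For every simple $\g$, every $n$ and all types, $Z(x)$ is isomorphic as a vector space to $\bigoplus_\la \Inv_\la\otimes\Inv_\la$. Here $\Inv_\la$ is the space of invariants in a product of $n+1$ irreducible finite-dimensional modules. The isomorphism is given by the explicit formula \eqref{W}.}

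(B) {\it The structure constants are those of the skein algebra multiplied by monomials in the types. As a result $Z(x_0,x_1,\dots,x_n)\cong Z(x_1,\dots,x_n,x_0)$.}

(C) {\it For $sl_q(2)$, all $n$ and all types, $Z(x)$ is generated by the intermediate Casimir operators. For $n=3$ the relations \eqref{aw}, \eqref{cas} are defining.}

(D) {\it The contraction of Ref.~\cite{GZ} identifies the full commutant of the generalized Clebsch-Gordan problem for $n$ summands with the Racah commutant for $n+1$ summands in which one Casimir operator is fixed.}
\medskip

The new content of (A)--(C) lies in the degenerate types. We have not found (D) in the literature even for the standard type; algebras generated by the operators occurring in it were studied in Ref.~\cite{GW}. The idea of passing to an algebra with commuting raising and lowering operators and comparing it with dual Verma modules is due, for one standard summand, to Joseph and Letzter \cite{JL}. The family in (B) is a Rees algebra of the kind introduced by Vinberg \cite{Vi}; see Ref.~\cite{Ga} for quantum groups and Ref.~\cite{Ma} for classical character varieties.

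Sec.~2 recalls the types and their addition. In Sec.~3 we construct the basis and prove its completeness, and in Sec.~4 we find the multiplication rule. The Racah and generalized Clebsch-Gordan problems for $sl_q(2)$ are treated in Secs.~5 and 6.

\section{Types of $U_q(\g)$ and the commutant of their sum}

Let $\al_i$ be the simple roots, $P$ and $Q$ the weight and root lattices, $P_+$ the dominant weights, $Q_+$ the sums of simple roots, and $P_{\mathbb Q}$ the rational span of $P$. Short roots have $(\al,\al)=2$. We fix $\log q$, so that $q^s$ is defined, and differs from 1, for all rational $s\neq0$. Put $q_i=q^{(\al_i,\al_i)/2}$.

A {\it type} $x$ is a collection of complex numbers $x^{\al_i}$. It is extended multiplicatively to $x^\beta$, $\beta\in Q_+$, with $0^0=1$. It is {\it nondegenerate} if no $x^{\al_i}$ vanishes. The algebra $U(x,y)$ has generators $E_i,F_i$ and $K_\mu$, $\mu\in P_{\mathbb Q}$, with $K_0=1$, $K_\mu K_\nu=K_{\mu+\nu}$, the quantum Serre relations, and
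\begin{equation}
\begin{gathered}
K_\mu E_i=q^{(\mu,\al_i)}E_iK_\mu,\qquad K_\mu F_i=q^{-(\mu,\al_i)}F_iK_\mu,\\
[E_i,F_j]=\delta_{ij}\,\frac{y^{\al_i}K_i-x^{\al_i}K_i^{-1}}{q_i-q_i^{-1}},
\end{gathered}
\end{equation}
where $K_i=K_{\al_i}$ \cite{DC}. Thus $U=U(1,1)$ is the usual $U_q(\g)$, while $U(1,0)$ and $U(0,1)$ are $q$-boson algebras, and in $U(0,0)$ the $E$'s commute with the $F$'s. The addition rule is the coassociative homomorphism $\Delta:U(x,z)\to U(x,y)\otimes U(y,z)$,
\begin{equation}
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\quad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\quad
\Delta K_\mu=K_\mu\otimes K_\mu .
\end{equation}
For $sl_2$ the algebra $(u,v)$ of Ref.~\cite{GZ} corresponds to $x=(q-q^{-1})u$, $y=-(q-q^{-1})v$, with $K=q^{2A_0}$, $E=A_+q^{A_0}$, $F=q^{-A_0}A_-$ and our $q^2$ in place of their $q$.

Given types $x=(x_0,\dots,x_n)$, put
\[
A(x)=U(x_0,x_1)\otimes\dots\otimes U(x_{n-1},x_n).
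\]
The generators of the sum are $\bK_\mu=K_\mu^{\otimes n}$, $\bE_i$ and $\bF_i$, obtained by iterating $\Delta$. In particular
\[
\bE_i=\sum_k e_i^{(k)},\qquad e_i^{(k)}=K_i^{(1)}\cdots K_i^{(k-1)}E_i^{(k)},
\]
where the superscript is the number of the factor. The {\it hidden symmetry algebra} $Z(x)$ consists of all elements of $A(x)$ commuting with all $\bE_i,\bF_i,\bK_\mu$.

We assign degrees $d=(d_0,\dots,d_n)=\sum d_k\ep_k\in P_{\mathbb Q}^{\,n+1}$ by
\begin{equation}\label{deg}
\deg E_i^{(k)}=\al_i\ep_{k-1},\qquad \deg F_i^{(k)}=\al_i\ep_k,\qquad
\deg K_\mu^{(k)}=\mu(\ep_{k-1}-\ep_k).
\end{equation}
The relations are homogeneous if $x_k^{\al_i}$ is given degree $2\al_i\ep_k$. Write $|d|=\sum d_k$ and $x^d=\prod x_k^{d_k}$. The height of $|d|$ is the number of letters $E,F$ in a monomial, which we call its {\it length}. We need four elementary properties.

(i) If all $x_k$ are nondegenerate, choose their logarithms. Multiplying the generators of degree $d$ by $x^{-d/2}$ gives an isomorphism $\sigma:A(1)\to A(x)$. Since $\bE_i,\bF_i,\bK_\mu$ are homogeneous, $\sigma Z(1)=Z(x)$.

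(ii) The decomposition $U(x,y)=U^+\otimes U^0\otimes U^-$ holds for all types (cf.~\cite{DC}). Indeed, with indeterminate types the ordered monomials span the algebra, and by (i) they are independent. So all $A(x)$ share one graded vector space, and the structure constants are polynomials in $x$. The subalgebras $A^\pm=(U^\pm U^0)^{\otimes n}$ do not depend on $x$. Their components of degree $\la$ are denoted by $A^\pm_\la$.

(iii) The algebra $A(0)$ is graded by \eqref{deg}, and it is the associated graded algebra of every $A(x)$ filtered by length. It is a skew group ring of a torsion-free abelian group over the domain $(U^+\otimes U^-)^{\otimes n}$. Hence no $A(x)$ has zero divisors.

(iv) The map $\rho(E_i)=K_iF_i$, $\rho(F_i)=E_iK_i^{-1}$, $\rho(K_\mu)=K_\mu$ is an involutive anti-automorphism compatible with $\Delta$. Acting on every factor of $A(x)$, it preserves degrees and exchanges $A^+$ with $A^-$.

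The classical analogue of (A) is false. Take two copies of the Lie algebra $[H,E]=2E$, $[H,F]=-2F$, $[E,F]=\tau H$. For $\tau\ne0$ the commutant of the sum is generated by three Casimir operators. All its elements, and so all their limits, are even under $E\leftrightarrow F$, $H\to-H$. At $\tau=0$ the odd element $E^{(1)}F^{(2)}-F^{(1)}E^{(2)}$ also belongs to the commutant.

\section{Spin networks and the Racah problem of arbitrary rank}

We use the $R$-matrix of $U$ in the form $R=\Theta\Pi$ \cite[Chs.~6--8]{Ja}. The operator $\Pi$ multiplies a pair of vectors of weights $\nu,\mu$ by $q^{-(\nu,\mu)}$. The series $\Theta=\sum u^-\otimes u^+$ runs over dual homogeneous bases of $U^-$ and $U^+$. One has $\Delta(u)R=R\Delta^{op}(u)$.

Let $V_1,\dots,V_n$ be finite-dimensional or Verma modules of $U$. Let $L_k$ be the matrix obtained from $R$ by letting the first leg act on $V_k$ and applying the iterated coproduct to the second leg, so that it occupies the first $k$ factors of $A^+$. Put
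\[
G=L_n\cdots L_1 .
\]
We regard $G$ as a matrix on $V=V_0\otimes\dots\otimes V_n$, where $V_0$ is one more module on which it acts trivially. Each $L_k$ moves $V_k$ past the first $k$ summands. Therefore
\begin{equation}\label{int}
\Delta_{out}(u)\,G=G\,\Delta_{in}(u),\qquad u\in U .
\end{equation}
Here $\Delta_{out}$ is the iterated coproduct in the order $V_0,\dots,V_n,U^{(1)},\dots,U^{(n)}$, and $\Delta_{in}$ is the one in the order $V_0,U^{(1)},V_1,\dots,U^{(n)},V_n$. By \eqref{deg}, an entry of $L_k$ leading from weight $\nu_k$ to weight $\nu_k'$ has degree $\nu_k\ep_k-\nu'_k\ep_0$.

Now let $\la=(\la_0,\dots,\la_n)\in P_+^{n+1}$ and let $V_k=V(\la_k)$ be irreducible. Let $\Inv_\la\subset V$ be the space of invariant vectors. The module $V$ carries the nondegenerate symmetric product form with $\langle uv,v'\rangle=\langle v,\rho(u)v'\rangle$. Choose an orthonormal basis of product weight vectors $v$, with multi-weights $\nu(v)=(\nu_0,\dots,\nu_n)$. It contains the product $v_\la$ of highest vectors. For $\psi\in\Inv_\la$ put $a_v(\psi)=\langle\psi,Gv\rangle$. As $\psi$ has total weight zero, $a_v(\psi)\in A^+_{\nu(v)}$. For $\psi,\phi\in\Inv_\la$ we define
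\begin{equation}\label{W}
W_x(\psi,\phi)=\sum_v x^{\la-\nu(v)}\,a_v(\psi)\,\rho\bigl(a_v(\phi)\bigr)\in A(x).
\end{equation}
All the exponents $\la_k-\nu_k$ lie in $Q_+$, so \eqref{W} makes sense for all types. Statement (A) says that
\begin{equation}\label{A}
W_x:\ \bigoplus_{\la\in P_+^{n+1}}\Inv_\la\otimes\Inv_\la\longrightarrow Z(x)
\quad\text{is a linear isomorphism.}
\end{equation}

Let us first check that $W_x(\psi,\phi)\in Z(x)$. Let $G'$ be obtained from $G$ by transposing and applying $\rho$ to the entries. By \eqref{int}, $G'\Delta_{out}(u)=\Delta_{in}(u)G'$, so $GG'$ commutes with $\Delta_{out}(u)$. Since $\psi,\phi$ are invariant, $W_1(\psi,\phi)=\langle\psi,GG'\phi\rangle$ lies in $Z(1)$. For nondegenerate types
\begin{equation}\label{sig}
W_x(\psi,\phi)=x^\la\,\sigma W_1(\psi,\phi)\in Z(x).
\end{equation}
The commutators with $\bE_i,\bF_i,\bK_\mu$ are polynomial in $x$, so they vanish for all types.

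The main point is completeness. We prove it first at $x=0$, where it turns into a question about Verma modules. There are five steps.

\medskip
(i) {\it Coordinates on $A^+$.} Let $\la\in P_{\mathbb Q}^{\,n+1}$ with $\beta=|\la|\in Q_+$. Let $\cN=M(\la_1)\otimes\dots\otimes M(\la_n)$ be a product of Verma modules, with highest vector $v^+$. Let $\cN_\beta$ be its weight space of depth $\beta$, which has weight $-\la_0$. For a functional $f\in\cN_\beta^*$, extended by zero, put $a(f)=f(Gv^+)\in A^+_\la$. Then
\begin{equation}\label{iso}
a:\cN_\beta^*\to A_\la^+\quad\text{is bijective.}
\end{equation}
Indeed, the Cartan part of a monomial is fixed by its degree and its letters $E$. So $A_\la^+$ has a basis labelled by the products $u_1^+\otimes\dots\otimes u_n^+$ of total weight $\beta$. The coefficient of $u_1^-v_{\la_1}\otimes\dots\otimes u_n^-v_{\la_n}$ in $Gv^+$ is
\[
\Delta^{(n)}(u_n^+K_{-\la_n})\cdots\Delta^{(1)}(u_1^+K_{-\la_1}),
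\]
where $\Delta^{(k)}$ takes values in the first $k$ factors. This is a nonzero multiple of the corresponding basis vector, plus terms whose lengths in the factors $n,n-1,\dots,1$ form a lexicographically smaller sequence. So the matrix of $a$ is triangular and invertible.

\medskip
(ii) {\it The commutator with $\bE_i$.} Put
\[
\bE_i^\la=\sum_k q^{(\al_i,\la_0+\dots+\la_{k-1})}e_i^{(k)} .
\]
Apply \eqref{int}, without $V_0$ and with $u=E_i$, to $v^+$. The right side gives $q^{-(\al_i,\la_0)}Gv^+\,\bE_i^\la$, and the left side is $(E_i\otimes1+K_i\otimes\bE_i)Gv^+$. Evaluating $f$ on both, we get
\begin{equation}\label{key}
\bE_i\,a(f)-a(f)\,\bE_i^\la=-q^{(\al_i,\la_0)}a(f\circ E_i).
\end{equation}
Next, take a monomial $b\in A^-_\la$ whose $l$-th factor has Cartan part $K_{\mu_l}$ and weight $-\gamma_l$. In $A(0)$,
\[
b\,e_i^{(k)}=q^{(\al_i,\gamma_1+\dots+\gamma_{k-1}+\mu_k)}e_i^{(k)}b .
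\]
By \eqref{deg}, $\gamma_1+\dots+\gamma_{k-1}+\mu_k=\la_0+\dots+\la_{k-1}$. Hence
\begin{equation}\label{pass}
b\,\bE_i=\bE_i^\la\, b\qquad (b\in A^-_\la,\ x=0).
\end{equation}

\medskip
(iii) {\it The functionals $f\in\cN_\beta^*$ with $f\circ E_i=0$ for all $i$ vanish unless $\la\in P_+^{n+1}$. In that case they are exactly the $f=\langle\psi,v_{\la_0}\otimes\,\cdot\,\rangle$ with $\psi\in\Inv_\la$, and $\psi$ is unique.}

Let $f\neq0$ be such a functional, and consider the submodule $\cN'=\{m:f(Um)=0\}$. Since $U=U^+U^0U^-$ and $f\circ E_i=0$, it contains every weight space whose depth has greater height than $\beta$. Let
\[
M_k'=\{m\in M(\la_k):\ M(\la_1)\otimes\dots\otimes m\otimes\dots\otimes M(\la_n)\subset\cN'\}.
\]
This space is stable under the $K_\mu$. It is also stable under $E_i$ and $F_i$: when their coproducts act on a product of weight vectors with $m$ in place $k$, the total lies in $\cN'$, and so do all terms but the $k$-th. So $M'_k$ is a submodule. It is proper because $f\ne0$, and it contains all sufficiently deep weight spaces. Thus $M(\la_k)/M_k'$ is nonzero and finite-dimensional. This forces $\la_k\in P_+$ and $M(\la_k)/M'_k=V(\la_k)$.

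Consequently $f$ is a functional on $V'=V(\la_1)\otimes\dots\otimes V(\la_n)$ which has support in weight $-\la_0$ and vanishes on $\sum_iE_iV'$. By complete reducibility, such functionals are dual to the lowest vectors of weight $-\la_0$. So $\la_0\in P_+$, and they correspond bijectively to the invariant functionals on $V(\la_0)\otimes V'$, as stated.

\medskip
(iv) {\it The commutant at $x=0$.} The algebra $Z(0)$ is graded. A homogeneous element $z$ of degree $2\la$ commutes with the $\bK_\mu$ exactly when its letters $E$ have total weight $|\la|$ and its letters $F$ have the opposite weight. By the triangular decomposition and \eqref{iso}, such elements are identified with $\cN_\beta^*\otimes\cN_\beta^*$, $\beta=|\la|$, by
\[
f\otimes g\mapsto\Phi(f,g)=a(f)\,\rho(a(g)).
\]
Formulae \eqref{key} and \eqref{pass} give
\[
[\bE_i,\Phi(f,g)]=-q^{(\al_i,\la_0)}\Phi(f\circ E_i,g),
\]
and $\Phi$ is injective in the new degree as well. Also $\rho\Phi(f,g)=\Phi(g,f)$ and $\rho(\bE_i)=\bK_i\bF_i$. So commutation with $\bF_i$ imposes the same condition on the second argument. By (iii), the component of $Z(0)$ of degree $2\la$ is zero unless $\la\in P_+^{n+1}$. In that case it is identified with $\Inv_\la\otimes\Inv_\la$ by
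\[
\psi\otimes\phi\mapsto a_{v_\la}(\psi)\,\rho(a_{v_\la}(\phi))=W_0(\psi,\phi).
\]
This is \eqref{A} for $x=0$.

\medskip
(v) {\it Arbitrary types.} In \eqref{W} the terms with $v\neq v_\la$ have smaller length than the term with $v=v_\la$. Thus $W_x$ has leading part $W_0$, and so $W_x$ is injective. If $z\in Z(x)$, then its part of greatest length lies in $Z(0)$, by property (iii) of Sec.~2. By step (iv), we can lower the length of $z$ by subtracting an element of the image of $W_x$. Induction on the length completes the proof of \eqref{A}.

\medskip
For $n=1$ the algebra $Z(x)$ is the centre of $U(x_0,x_1)$. In this case $Z(0)$ is a domain graded by $P_+$ with one-dimensional components. So the centre is a polynomial algebra in $\operatorname{rank}\g$ variables for every pair of types.

\section{Multiplication rule and its dihedral symmetry}

Let $\Sigma$ be a sphere with $n+1$ holes on the equator. The holes divide the equator into arcs $I_0,\dots,I_n$, and hole $k$, $1\le k\le n$, lies between $I_{k-1}$ and $I_k$. The skein algebra $\Sk(\Sigma)$ is spanned by ribbon graphs in $\Sigma\times[0,1]$ coloured by finite-dimensional $U$-modules, modulo the local relations of the Reshetikhin-Turaev functor \cite{RT}. The product is stacking. The isomorphism $\Sk(\Sigma)\cong Z(1)$ is known \cite{BR,BFR}. We recall the argument, because we need to see what it does to the labels $\la$.

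Let $\Sk_\la$ be spanned by the graphs which cross each $I_k$ once, from north to south, with colour $V(\la_k)$. Fusing the strands which cross each arc shows that $\Sk(\Sigma)=\sum\Sk_\la$. It also shows that $\Sk_\la\Sk_{\la'}$ lies in the sum of the $\Sk_\mu$ with $V(\mu_k)\subset V(\la_k)\otimes V(\la_k')$ for all $k$. Each thickened hemisphere is a ball, so $\dim\Sk_\la\le(\dim\Inv_\la)^2$.

Thread hole $k$ with a strand carrying a finite-dimensional module $M_k$. Then $\Sk(\Sigma)$ acts on $M_1\otimes\dots\otimes M_n$. By the standard identity $(\rho\otimes\rho)R=R_{21}$, the matrix $G'$ carries each $V_k$ past $M_1,\dots,M_k$ on one side, and $G$ carries it back on the other. So $W_1(\psi,\phi)$ acts as a graph from $\Sk_\la$. The algebra $A(1)$ acts faithfully on the sum of all these modules (the proof of \cite[Prop.~5.11]{Ja} applies). With \eqref{A} and the dimension bound, this gives an algebra isomorphism $\Sk(\Sigma)\cong Z(1)$ under which $\Sk_\la$ corresponds to $W_1(\Inv_\la\otimes\Inv_\la)$.

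Take $\zeta\in\Inv_\la^{\otimes2}$ and $\zeta'\in\Inv_{\la'}^{\otimes2}$, and write $W_1(\zeta)W_1(\zeta')=\sum_\mu W_1(\zeta_\mu)$ with $\zeta_\mu\in\Inv_\mu^{\otimes2}$. Only labels with $\la+\la'-\mu\in Q_+^{n+1}$ occur. Formula \eqref{sig} yields
\begin{equation}\label{mult}
W_x(\zeta)\,W_x(\zeta')=\sum_\mu x^{\la+\la'-\mu}\,W_x(\zeta_\mu)
\end{equation}
for nondegenerate types. Both sides are polynomial in $x$, so \eqref{mult} holds for all types.

A rotation of $\Sigma$ about the polar axis is an automorphism of $\Sk(\Sigma)$ which permutes the labels $\la_k$ cyclically. A half-turn about a suitable equatorial axis reverses their order and replaces the colours by their duals. Therefore \eqref{mult} gives
\begin{equation}
Z(x_0,x_1,\dots,x_n)\cong Z(x_1,\dots,x_n,x_0)\cong Z(x_n^*,\dots,x_1^*,x_0^*),
\end{equation}
where $(x^*)^\beta=x^{-w_0\beta}$ and $w_0$ is the longest element of the Weyl group. This proves (B).

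The symmetry relates additions which look quite different. For example, $Z(1,0,1)\cong Z(1,1,0)$. On the left two $q$-boson algebras add up to $U_q(\g)$, while on the right $U_q(\g)$ and a $q$-boson algebra add up to a $q$-boson algebra.

\section{$AW(3)$ as the complete symmetry for $sl_q(2)$}

From now on $\g=sl_2$, the types are numbers, and $h=q-q^{-1}$. The Casimir operator of $U(x,y)$ is
\begin{equation}\label{C}
C=h^2FE+qyK+q^{-1}xK^{-1}=h^2EF+q^{-1}yK+qxK^{-1}.
\end{equation}
For $0\le i<j\le n$ let $c_{ij}\in Z(x)$ be the Casimir operator of the sum of the summands $i+1,\dots,j$. For nondegenerate types it equals $(x_ix_j)^{1/2}\sigma(c_{ij}|_{x=1})$. We write $\la_k=m_k\al/2$, and $V_m$ now denotes the module of dimension $m+1$.

Let $D_m\subset Z(1)$ be spanned by the products $c_{i_1j_1}\cdots c_{i_sj_s}$ for which the vector $m-\sum_l(\ep_{i_l}+\ep_{j_l})$ has even non-negative components. We claim that
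\begin{equation}\label{gen}
\Sk_\la\subset D_m .
\end{equation}
By \eqref{sig}, this expresses $W_x(\psi,\phi)$ through products of at most $|m|/2$ operators $c_{ij}$ with coefficients {\it polynomial} in $x$. The expression then holds for all types, which gives the first part of (C). That the $c_{ij}$ generate $\Sk(\Sigma)$ is known \cite{CL}; it is the bound on the degrees in \eqref{gen} that allows the types to vanish.

For $sl_2$, $\Sk(\Sigma)$ is the Kauffman bracket skein algebra. A crossing is resolved with coefficients $\theta^{\pm1}$, where $\theta^4=q^{\pm2}$. The simple curve crossing $I_i$ and $I_j$ is $\pm c_{ij}$ \cite{CL}. Mark $m_k$ points on $I_k$ and number all $N=|m|$ points consecutively. For Temperley-Lieb elements $T,T'$ on $N$ points, let $[T|T']$ be the link with $T$ in the northern hemisphere and $T'$ in the southern one. The span of these links contains $\Sk_\la$. We show that they lie in $D_m$ by induction on the even number $N$, the case $N=0$ being trivial.

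Let $\cup_a$ insert an arc joining the points $a,a+1$ into a diagram on $N-2$ points. Every crossingless diagram lies in some $\im\cup_a$. So it suffices to show
\begin{equation}\label{ab}
[\,\im\cup_a|\im\cup_b\,]\subset D_m ,
\end{equation}
which we do by a second induction, on $k=|a-b|$.

Take $a\le b$, and let $\gamma$ be the curve through the points $a$ and $b+1$ which runs close to the equator. It is either trivial or one of the $\pm c_{ij}$. For diagrams $T,T'$ on the remaining points, both $\gamma[T|T']$ and $[T|T']\gamma$ lie in $D_m$, by the induction on $N$. For $a=b$ this is \eqref{ab}.

For $k=b-a>0$ the northern half of $\gamma[T|T']$ is
\[
(\theta+\theta^{-1}e_b)\cdots(\theta+\theta^{-1}e_{a+1})\cup_aT ,
\]
where the $e_c$ are the Temperley-Lieb generators. The southern half is the same expression in $T'$ with $\theta$ inverted. The two extreme terms of the expansion are $\theta^k\cup_aT$ and $\theta^{-k}\cup_bT$. All the other terms lie in
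\[
J=\sum_{a<c<b}\im\cup_c+(\im\cup_a\cap\im\cup_b).
\]
Indeed, a term without $e_b$ lies in $\im\cup_c$, where $e_c$ is its leftmost generator. A term with $e_b$ but with a gap in its indices lies in $\im\cup_b$. It also keeps the arc $\cup_c$, $a\le c<b$, created just before the last gap.

By the induction on $k$, a link lies in $D_m$ if one half is in $J$ and the other is in some $\im\cup_c$, $a\le c\le b$. The same holds for $[\cup_aT|\cup_aT']$ and $[\cup_bT|\cup_bT']$. Hence, modulo $D_m$,
\[
0\equiv\theta^{\pm2k}[\cup_aT|\cup_bT']+\theta^{\mp2k}[\cup_bT|\cup_aT'] ,
\]
where the two signs come from the two orders of the product (for $k=1$ this is the familiar device of Ref.~\cite{BP}). The determinant of this system is $\theta^{4k}-\theta^{-4k}\neq0$. This proves \eqref{ab} and \eqref{gen}.

Now let $n=3$. The operators $\ka_1=c_{01}$, $\ka_2=c_{12}$, $\ka_3=c_{23}$, $\ka_4=c_{03}$ are central in $Z(x)$. Put $Y_1=c_{02}$, $Y_2=c_{13}$, $[Y,Y']_q=qYY'-q^{-1}Y'Y$ and
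\[
b_1=x_3\ka_1\ka_2+x_1\ka_3\ka_4,\qquad
b_2=x_0\ka_2\ka_3+x_2\ka_1\ka_4,\qquad
b_3=\ka_1\ka_3+\ka_2\ka_4 .
\]
With $Y_3$ defined by the first equation below, one has
\begin{equation}\label{aw}
\begin{aligned}
[Y_1,Y_2]_q&=h\,b_3-(q^2-q^{-2})\,Y_3,\\
[Y_2,Y_3]_q&=h\,b_1-(q^2-q^{-2})\,x_1x_3Y_1,\\
[Y_3,Y_1]_q&=h\,b_2-(q^2-q^{-2})\,x_0x_2Y_2,
\end{aligned}
\end{equation}
\begin{multline}\label{cas}
qY_1Y_2Y_3+q^2x_1x_3Y_1^2+q^{-2}x_0x_2Y_2^2+q^2Y_3^2-qb_1Y_1-q^{-1}b_2Y_2-qb_3Y_3\\
=(q+q^{-1})^2x_0x_1x_2x_3-x_2x_3\ka_1^2-x_0x_3\ka_2^2-x_0x_1\ka_3^2-x_1x_2\ka_4^2-\ka_1\ka_2\ka_3\ka_4 .
\end{multline}
These are the $AW(3)$ relations and the Casimir value of Ref.~\cite{GZ}. At $x=1$ they are written in this form in Ref.~\cite[Secs.~2, 6]{av}. They follow for all $x$ by applying $\sigma$ and using polynomiality.

To see that there are no further relations, consider the abstract algebra defined by \eqref{aw}, \eqref{cas} with central $\ka_i$. Give $Y_3$ degree 2 and the other generators degree 1. The relations allow us to order the $Y$'s and to eliminate $Y_1Y_2Y_3$ without raising the degree. The process terminates, because the correction terms are lower for the weights $2,2,3,0$ of $Y_1,Y_2,Y_3,\ka_i$. So the words of degree at most $s$ are spanned by the monomials
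\begin{equation}\label{mon}
Y_1^aY_2^bY_3^c\,\ka_1^{l_1}\ka_2^{l_2}\ka_3^{l_3}\ka_4^{l_4},\qquad abc=0,
\end{equation}
of degree at most $s$. The generating function of these monomials is $(1+t^2)/(1-t)^6$.

On the other side, the dimensions of $\Inv_\la$ are the classical ones. They are those of the multigraded ring of brackets $p_{ij}$ with the relation $p_{01}p_{23}-p_{02}p_{13}+p_{03}p_{12}=0$. Write a monomial as one containing no complementary pair of brackets, times a product of $l$ complementary pairs. The multidegree $m$ determines the first factor and the number $l$, and conversely. The second factors span a space of dimension $l+1$. Hence
\[
\sum_m(\dim\Inv_\la)^2\,t^{|m|/2}=\Bigl(\frac{1+t}{1-t}\Bigr)^3\sum_{l\ge0}(l+1)^2t^{2l}=\frac{1+t^2}{(1-t)^6}.
\]
By \eqref{A} and \eqref{gen}, the images of the monomials \eqref{mon} of degree at most $s$ span a space whose dimension is at least their number. So they are linearly independent, and (C) is proved.

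\section{Generalized Clebsch-Gordan problem and its complete symmetry}

In the generalized Clebsch-Gordan problem the projection of the momentum is replaced by a twisted operator \cite{GZ,Ko}
\[
X=\ka K^{-1}+\eta K^{-1}E+\xi F,\qquad \xi\eta\neq0 .
\]
Let $X_j\in A(x)$ be this operator for the sum of the first $j$ summands. Let $Z_X$ be the commutant of $X_n$ in $A(x)$.

Adjoin on the left a summand $U(w,x_0)$ with $w=x_{-1}=-\xi\eta/(qh^2)$, and put $Z^\sharp=Z(w,x_0,\dots,x_n)$. The precise form of (D) is
\begin{equation}\label{D}
Z_X\cong Z^\sharp/(c_{-1,0}-\ka)Z^\sharp,\qquad X_j\leftrightarrow c_{-1,j},\quad c_{ij}\leftrightarrow c_{ij}\ \ (i\ge0).
\end{equation}

Let $B\subset U(w,x_0)$ be generated by $K$, $C$, $E$ and $\tilde F=FK$. By \eqref{C},
\[
h^2E\tilde F=CK-q^{-1}x_0K^2-qw,\qquad h^2\tilde FE=q^2CK-q^3x_0K^2-qw .
\]
So $B$ has the basis $K^aC^bE^l$ $(l\ge0)$, $K^aC^b\tilde F^l$ $(l\geq1)$, where $a,b\ge0$. The quotient $B/KB$ is commutative. The contraction of Ref.~\cite{GZ} is the character
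\[
\chi(K)=0,\qquad \chi(C)=\ka,\qquad \chi(h^2E)=\xi,\qquad \chi(h^2\tilde F)=\eta .
\]
Expanding the coproduct of $C$, we find
\[
c_{-1,j}=C\otimes\bK^{-1}+h^2\bigl(\tilde F\otimes\bK^{-1}\bE+E\otimes\bF\bigr)
+K\otimes\bigl(c_{0j}-(q+q^{-1})x_0\bK^{-1}\bigr),
\]
where the bold generators refer to the summands $1,\dots,j$. By (C), $Z^\sharp\subset B\otimes A(x)$. The homomorphism $\chi\otimes1$ sends $c_{-1,j}$ to $X_j$. Since $c_{-1,n}$ is central in $Z^\sharp$, it maps $Z^\sharp$ into $Z_X$. We now find its kernel and its image.

\medskip
(i) {\it The kernel.} The operator $\partial u=K^{-1}[E,u]$ preserves $B$ and descends to $\bar B=B/(C-\ka)B$. Every nonzero weight vector of $\bar B$ has the form $u=K^lu'$ with $\chi(u')\neq0$. For $l\ge1$,
\[
\partial u=K^{l-1}(q^{-2l}Eu'-u'E),
\]
and $\chi$ does not vanish on the bracket. Hence $\chi(\partial^lu)\neq0$.

Let $z\in Z^\sharp$ be killed by $\chi\otimes1$. Let $H\subset\bar B$ be the smallest subspace such that the image of $z$ lies in $H\otimes A(x)$. Then $H$ is spanned by weight vectors and $\chi(H)=0$. Commutation of $z$ with $E\otimes1+K\otimes\bE$ means
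\[
(\partial\otimes1)z=(K^{-1}\otimes1)\,z\,(K\otimes\bE)-(1\otimes\bE)\,z ,
\]
so $\partial H\subset H$. Therefore $H=0$ and $z=(c_{-1,0}-\ka)z'$. Here $z'\in Z^\sharp$, because there are no zero divisors. The kernel is thus the one stated in \eqref{D}.

\medskip
(ii) {\it The image for $x_0=\dots=x_n=\ka=0$.} In this case all the algebras are graded by $(d_0,\dots,d_n)$, and $\chi\otimes1$ preserves the grading. Put $V'=V_{m_1}\otimes\dots\otimes V_{m_n}$. By \eqref{A}, $Z^\sharp$ lives in the degrees $d_k=m_k\al$. Summing over $m_{-1}$, we find that its dimension in such a degree is
\[
\dim\operatorname{End}_U(V_{m_0}\otimes V')=\sum_{l=0}^{m_0}\dim\Inv(V_{2l}\otimes V'\otimes V').
\]
Multiplication by $c_{-1,0}$ is injective and raises $m_0$ by one. By step (i), the image of $\chi\otimes1$ in this degree has dimension
\begin{equation}\label{dim}
\dim\Inv(V_{2m_0}\otimes V'\otimes V').
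\end{equation}

Let us compare this with $Z_X$. Fix any degree $d$ with $|d|=\ell\al$, and form $\cN$ with $\la_k=d_k/2$, $k\ge1$. By \eqref{iso}, $\Phi$ identifies the component of $A(0)$ of degree $d$ with $\bigoplus_{p+r=\ell}\cN_{p\al}^*\otimes\cN_{r\al}^*$.

Take $f\in\cN_{p\al}^*$ and $g\in\cN_{r\al}^*$. Moving $\bK^{-1}$ to the left through $\Phi(f,g)$ produces the factor $q^{2(p-r)}$. This exactly compensates the difference between the values of $\la_0$ for $f$ in \eqref{key} and for $g$ in \eqref{pass}. So $[\bK^{-1}\bE,\Phi(f,g)]$ is $\bK^{-1}\Phi(f\circ E,g)$ times a nonzero constant. Applying $\rho$, which sends $\bK^{-1}\bE$ to $q^{-2}\bF$, we get the analogous formula for $\bF$. Altogether
\[
\bK\,[X_n,\Phi(f,g)]=s_{pr}\,\Phi(f\circ E,g)+s'_{pr}\,\Phi(f,g\circ E),\qquad s_{pr}s'_{pr}\neq0 .
\]

The summands of the source and target are linked in a single chain. By rescaling them one after another, we turn this operator into the transpose of $\Delta E$ on $\cN\otimes\cN$. Its kernel is given by step (iii) of Sec.~3, applied to $2n$ Verma modules and the weight $-d_0$. The kernel vanishes unless $d_0$ and all $d_k/2$, $k\geq1$, are dominant integral. In that case $d_0\in Q$ too, so all $d_k=m_k\al$, and the dimension is \eqref{dim}. Thus $\chi\otimes1$ is onto, and $Z_X$ is generated by the $X_j$ and $c_{ij}$.

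\medskip
(iii) {\it The image in general.} The parts of greatest length of $X_j$ and $c_{ij}$ are the same operators taken at $x=0$, $\ka=0$. The part of greatest length of any $z\in Z_X$ belongs to the commutant found in step (ii), so it is a homogeneous polynomial in those operators. Subtracting the same polynomial in $X_j$, $c_{ij}$ lowers the length of $z$. By induction, $z$ lies in the image. This proves \eqref{D}.

\medskip
For $n=2$ we conclude that the full symmetry algebra of the generalized Clebsch-Gordan problem is presented by \eqref{aw}, \eqref{cas}, with types $(w,x_0,x_1,x_2)$ and with $\ka_1$ replaced by the number $\ka$.

\section{Conclusion}

We have determined every operator in $A(x)$ that commutes with a sum of quantum algebras of arbitrary rank and type. The answer is one polynomial family, with basis \eqref{W} and multiplication \eqref{mult}. In contrast with the classical contraction, no extra operators appear when the summands degenerate. For $sl_q(2)$, the algebra found in Ref.~\cite{GZ} is the entire symmetry of both problems considered there, and the same holds for the algebra of intermediate Casimir operators with any number of summands.

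Three questions are left open. In higher rank we have given a basis and a multiplication rule, but not a finite set of defining relations or formulae for the Racah coefficients themselves. The generalized Clebsch-Gordan problem was treated only for $sl_q(2)$ and $\xi\eta\ne0$. Finally, roots of unity were excluded throughout.

\end{document}
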